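# A trace formula and 1-loop determinant for warped AdS₃ black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** On the BTZ black hole, one Selberg zeta function encodes the closed geodesic, the quasinormal modes and the 1-loop determinant of a scalar field. On warped AdS₃ black holes the conformal weight depends on the frequency, but the zeta function proposed so far holds it fixed. We construct an Euler product that includes this dependence exactly. It is an entire function of the squared mass, of order 3/2, and its zeroes are precisely the masses at which a quasinormal frequency equals a thermal frequency. This yields a trace formula, which we also obtain for the self-dual solutions. We then evaluate the scalar determinant on the black hole as a regularized mode sum, at finite warping. It consists of one branch of the new product and an explicit contribution from the continuous spectrum. The method of images reproduces the same product to all orders in the warp parameter.

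## 1 Introduction

The spectrum of a field on a quotient spacetime is closely tied to the closed geodesics of that spacetime, and the Selberg zeta function makes the relation exact. For the BTZ black hole $\mathbb H^3/\mathbb Z$, Perry and Williams constructed this function and proved a trace formula [1]. Its zeroes are mapped to quasinormal modes [2, 3], also for fields with spin [4]. Its value at the conformal dimension $\Delta$ gives the 1-loop determinant found from the heat kernel [5] and from the quasinormal mode method [6].

Martin, Poddar and Þórarinsdóttir [7] carried this program over to the warped AdS₃ black holes of [8]. They proposed the BTZ product, evaluated on the parameters of the warped quotient. They showed that setting its zeroes equal to $\Delta$ equates quasinormal and thermal frequencies, and they left the trace formula and the determinant open.

Later work recast the BTZ product in terms of representations and extended it to flat space cosmologies [9], and related it to the Wilson spool [10]. Trace formulae for sub-Laplacians on compact quotients of SL(2,ℝ) appear in [11], and near-extremal corrections to warped black holes are studied in [12]. To our knowledge, both questions raised in [7] have remained open.

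The difficulty is that on a warped background $\Delta$ depends on the frequency. The matching in [7] holds mode by mode, but the argument of the zeta function changes from one mode to the next. A determinant has to be a function of the mass.

In this work we solve for the weight separately in each factor of the Euler product. For warp parameter $\nu>1$ and length scale $L$, this gives

$$
\mathcal Z=Z_+Z_-,\qquad Z_\pm=\prod_{k_1,k_2=0}^\infty\left[1-e^{-\hat\ell_L(k_1+\frac12)-\ell_R(k_2+\frac12)\mp\mathcal A M_{k_1}}\right],\tag{1.1}
$$

$$
M_{k_1}^2=m^2+\frac{\nu^2+3(\nu^2-1)k_1(k_1+1)}{L^2}.\tag{1.2}
$$

Here $\mathcal A$ is the length of the closed geodesic at the horizon, and $\hat\ell_L,\ell_R$ are its stability exponents. For non-extremal black holes we establish the following.

1. $\mathcal Z$ is entire in $m^2$, of order $3/2$. At one special ratio of the horizon radii, the product needs convergence factors.
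2. Its zeroes, with multiplicity, are the coincidences of quasinormal and thermal frequencies. This gives the trace formula (5.6).
3. The regularized mode sum for the determinant equals $Z_+^2e^{I}$, where $I$ is the explicit branch cut integral (6.7).
4. The method of images gives $Z_+^2$ to all orders in the warping. The product of [7] does not equal $Z_+$ for any temperature-independent positive weight.

We also treat the self-dual solutions. There the product of [7] repeats each factor infinitely often, and we give a convergent replacement.

Section 2 reviews the BTZ zeta function and the warped quotients. Section 3 constructs $\mathcal Z$, and Section 4 collects what we need about scalar fields. Section 5 identifies the zeroes and derives the trace formula. Section 6 computes the determinant in two ways, and Section 7 discusses limitations and extensions. The appendices contain a geodesic calculation and the analytic estimates.

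## 2 Review

We first recall the BTZ zeta function, and then write the warped quotients in the same coordinates.

### 2.1 The BTZ zeta function

The exterior of a BTZ black hole of unit AdS radius is

$$
ds_0^2=\frac{dy^2}{4y(1+y)}+(1+y)\,du^2-y\,dT^2,\qquad x^\pm=u\pm T,\qquad y>0,\tag{2.1}
$$

with the identification $(x^+,x^-)\sim(x^++\ell_L,\,x^-+\ell_R)$. We write $\ell=\frac12(\ell_L+\ell_R)$. In Euclidean signature $T=i\theta$, and $\ell_L,\ell_R$ are complex conjugates. The zeta function of [1] is

$$
Z_\Gamma(s)=\prod_{k_1,k_2=0}^\infty\left[1-e^{-\ell_L(\frac s2+k_1)-\ell_R(\frac s2+k_2)}\right].\tag{2.2}
$$

Once the volume term is removed, $\det(-\nabla^2+m^2)=Z_\Gamma(\Delta)^2$ [3, 5]. The proposal of [7] is (2.2) with the warped values of $\ell_L,\ell_R$ given below. The parameters used there are $a=\frac14(\ell_L+\ell_R)$ and $b=\frac14(\ell_R-\ell_L)$.

### 2.2 Warped quotients

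The metric (2.1) has the unit Killing vector $\xi=2\partial_+$, with dual one-form $\vartheta=\frac12\left(dx^++(1+2y)dx^-\right)$. Spacelike stretched warped AdS₃ is locally

$$
ds^2=\frac{4L^2}{\nu^2+3}\left(ds_0^2+\frac{\lambda}{1-\lambda}\vartheta^2\right),\qquad \lambda=\frac{3(\nu^2-1)}{4\nu^2}\in\left(0,\tfrac34\right).\tag{2.3}
$$

The inverse of the metric in parentheses is $g_0^{-1}-\lambda\,\xi\otimes\xi$, and its volume form is a constant multiple of that of $g_0$. Hence

$$
\frac{L^2}{\nu^2+3}\left(-\nabla^2+m^2\right)=-\frac14\nabla_0^2+\lambda\partial_+^2+\mu^2-\frac14,\qquad \mu^2=\frac14+\frac{m^2L^2}{\nu^2+3}.\tag{2.4}
$$

This is the Casimir decomposition used in [7].

**Black holes.** The metric of [8], with horizons $\rho_+>\rho_-\ge0$, is

$$
\frac{ds^2}{L^2}=\frac{d\rho^2}{V}-\frac V4d\phi^2+\left[dt+\left(\nu\rho-\tfrac12\sqrt{(\nu^2+3)\rho_+\rho_-}\right)d\phi\right]^2,\tag{2.5}
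$$

where $V=(\nu^2+3)(\rho-\rho_+)(\rho-\rho_-)$ and $\phi\sim\phi+2\pi$. It takes the form (2.3) under

$$
y=\frac{\rho-\rho_+}{\rho_+-\rho_-},\qquad x^+=\frac{\nu^2+3}{2\nu}t+\frac{\ell_L}{2\pi}\phi,\qquad x^-=\frac{\ell_R}{2\pi}\phi,\tag{2.6}
$$

with

$$
\ell_L=\frac{\pi(\nu^2+3)}2\left(\rho_++\rho_--2\sqrt{(1-\lambda)\rho_+\rho_-}\right),\qquad \ell_R=\frac{\pi(\nu^2+3)}2(\rho_+-\rho_-).\tag{2.7}
$$

In terms of the left and right temperatures, $\ell_{L,R}=4\pi^2LT_{L,R}$. The known bound $T_L/T_R\ge\sqrt\lambda$ (see [13]) follows from

$$
\ell_L-\sqrt\lambda\,\ell_R=\frac{\pi(\nu^2+3)}2\left(\sqrt{(1-\sqrt\lambda)\rho_+}-\sqrt{(1+\sqrt\lambda)\rho_-}\right)^2.\tag{2.8}
$$

We call the black hole *generic* if (2.8) is positive and *marginal* if it vanishes.

**Self-dual solutions.** The solutions of [14] are (2.3) with the same $y$ and with

$$
x^+=-\tilde\alpha\tilde\theta,\qquad x^-=-\tfrac12(\rho_+-\rho_-)\tilde\tau,\qquad\tilde\theta\sim\tilde\theta+2\pi.\tag{2.9}
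$$

They have $\ell_L=2\pi\tilde\alpha>0$ and $\ell_R=0$.

## 3 An entire zeta function for warped quotients

Each factor of (2.2) belongs to a state with weights $(h+k_1,h+k_2)$, where $h=s/2$. On such a state $\frac14\nabla_0^2=h(h-1)$ and $\partial_+^2=(h+k_1)^2$. By (2.4), the warped mass-shell condition is then

$$
\left(p-k_1-\tfrac12\right)^2=\mu^2+\lambda p^2,\qquad p=h+k_1.\tag{3.1}
$$

Its solutions are

$$
p^\pm_{k_1}=\frac{k_1+\frac12\pm\sqrt{(1-\lambda)\mu^2+\lambda(k_1+\frac12)^2}}{1-\lambda},\qquad h^\pm_{k_1}=p^\pm_{k_1}-k_1.\tag{3.2}
$$

A quadratic of this kind is familiar from the Landau levels of Gödel-type spacetimes [15]. It suggests the definition

$$
Z_\pm=\prod_{k_1,k_2=0}^\infty\left(1-e^{-X^\pm_{k_1k_2}}\right),\qquad \mathcal Z=Z_+Z_-,\tag{3.3}
$$

$$
X^\pm_{k_1k_2}=\ell_L(h^\pm_{k_1}+k_1)+\ell_R(h^\pm_{k_1}+k_2)=2\ell p^\pm_{k_1}+\ell_R(k_2-k_1).\tag{3.4}
$$

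This argument is only motivation. Sections 5 and 6 show that (3.3) is the correct object.

### 3.1 Warped AdS₃ black holes

Substituting (3.2) into (3.4) gives (1.1) and (1.2), with

$$
\hat\ell_L=\frac{\ell_L+\lambda\ell_R}{1-\lambda},\qquad \mathcal A=\frac{4\nu L\ell}{\nu^2+3}=\pi L\left(2\nu\rho_+-\sqrt{(\nu^2+3)\rho_+\rho_-}\right).\tag{3.5}
$$

By (2.5), $\mathcal A$ is the circumference of the outer horizon. Appendix A shows that the bifurcation circle is a closed geodesic whose linearized return map has eigenvalues $e^{\pm\hat\ell_L}$ and $e^{\pm\ell_R}$.

We now check convergence for complex $m^2$. Since $(\mathrm{Re}\sqrt z)^2=\frac12(|z|+\mathrm{Re}\,z)$, we have $|\mathrm{Re}\sqrt{A+B}|\le\sqrt A+|\mathrm{Re}\sqrt B|$ whenever $A\geq0$. Applying this to (3.2) gives

$$
\mathrm{Re}\,X^\pm_{k_1k_2}\ \ge\ \delta\left(k_1+\tfrac12\right)+\ell_R\left(k_2+\tfrac12\right)-\frac{2\ell\,|\mathrm{Re}\,\mu|}{\sqrt{1-\lambda}},\qquad \delta=\frac{\ell_L-\sqrt\lambda\,\ell_R}{1+\sqrt\lambda}.\tag{3.6}
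$$

For a generic black hole $\delta>0$, so the product converges absolutely and locally uniformly. Each pair

$$
E_{k_1k_2}=\left(1-e^{-X^+_{k_1k_2}}\right)\left(1-e^{-X^-_{k_1k_2}}\right)
$$

is even in $M_{k_1}$, and is therefore entire in $m^2$. It follows that $\mathcal Z$ is entire. The bound (3.6) also gives

$$
\log|\mathcal Z|\le2\sum_{k_1,k_2}\log\left(1+e^{C|\mu|-\delta k_1-\ell_Rk_2}\right)=O(1+|\mu|^3),\tag{3.7}
$$

so the order of $\mathcal Z$ in $m^2$ is at most $3/2$.

The condition $\delta>0$ is sharp, because $X^-_{k_1k_2}=\delta k_1+O(1)$ at fixed $k_2$. Thus the Euler product converges absolutely exactly when the black hole bound $T_L/T_R\ge\sqrt\lambda$ is strict. We return to the marginal case in Section 5.1.

At $\nu=1$ we have $h^\pm=\frac12\pm\mu$ and $\mathcal Z=Z_\Gamma(\Delta)Z_\Gamma(2-\Delta)$. All the square roots then share one branch point, which the variable $\Delta$ removes. For $\nu>1$ each $k_1$ has its own branch point $M_{k_1}=0$, and circling it exchanges $X^+_{k_1k_2}$ with $X^-_{k_1k_2}$. This is why both branches are needed for an entire function.

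### 3.2 Warped self-dual solutions

When $\ell_R=0$, the factors of (2.2) and (3.3) do not depend on $k_2$, and neither product converges. We will see in Section 5.2 that the quasinormal modes correspond to the factors with $k_2\le k_1$. Keeping these, we define

$$
\mathcal Z_{\rm sd}=\prod_{k_1=0}^\infty\left[\left(1-e^{-\ell_Lp^+_{k_1}}\right)\left(1-e^{-\ell_Lp^-_{k_1}}\right)\right]^{k_1+1}.\tag{3.8}
$$

The bound (3.6) holds with $\delta=\ell_L/(1+\sqrt\lambda)>0$. So does (3.7), with the sum restricted to $k_2\le k_1$. Hence $\mathcal Z_{\rm sd}$ is also entire, of order at most $3/2$.

## 4 Scalar fields on warped quotients

The results of this section are known [7, 16, 17, 18]. We restate them in variables adapted to (3.3).

### 4.1 Conformal weights

Take $\Phi=e^{px^++qx^-}f(y)$. Periodicity requires

$$
\ell_Lp+\ell_Rq=2\pi ik,\qquad k\in\mathbb Z.\tag{4.1}
$$

On the black hole this mode is $e^{-i\omega t+ik\phi}f$, with $p=-2i\nu\omega/(\nu^2+3)$. On the self-dual solution it is $e^{-i\omega\tilde\tau-ik\tilde\theta}f$, with $q=2i\omega/(\rho_+-\rho_-)$. In both cases the operator (2.4) becomes

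$$
\mathcal L=-\partial_y\,y(1+y)\,\partial_y+\frac{(p-q)^2}{4y}-\frac{(p+q)^2}{4(1+y)}+\eta^2-\frac14,\qquad\eta^2=\mu^2+\lambda p^2.\tag{4.2}
$$

The conformal weight is $h=\Delta/2=\frac12+\eta$.

### 4.2 Thermal frequencies

Near the horizon, the ingoing mode behaves as $e^{(p+q)u}(\sqrt y\,e^T)^{p-q}$. After setting $T=i\theta$, it is smooth exactly when $p-q=n$ is a non-negative integer. Together with (4.1), this fixes

$$
p=p_{n,k}\equiv\frac{n\ell_R+2\pi ik}{2\ell}.\tag{4.3}
$$

On the black hole, the thermal frequencies are therefore $\omega_n=L(in\ell_R-2\pi k)/\mathcal A$. The regular modes with $n<0$ are outgoing. They follow from those with $n>0$ by the isometry $x^\pm\to-x^\pm$.

### 4.3 Quasinormal modes

Let $\zeta=y/(1+y)$ and $\mathbf F(a,b;c;\cdot)={}_2F_1(a,b;c;\cdot)/\Gamma(c)$. The ingoing solution of $\mathcal Lf=0$, and the solution that behaves as $y^{-h}$ at infinity, are

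$$
\begin{aligned}
f&=\zeta^{\frac{p-q}2}(1-\zeta)^h\,\mathbf F(h+p,h-q;1+p-q;\zeta),\\
g&=\zeta^{\frac{p-q}2}(1-\zeta)^h\,\mathbf F(h+p,h-q;2h;1-\zeta).
\end{aligned}\tag{4.4}
$$

For $\mathrm{Re}\,\eta>0$ and large $y$, the connection formula gives

$$
f\simeq\Gamma(2\eta)\,D\,y^{\eta-\frac12},\qquad g\simeq\frac{y^{-\eta-\frac12}}{\Gamma(1+2\eta)},\qquad D=\frac1{\Gamma(h+p)\Gamma(h-q)}.\tag{4.5}
$$

The Wronskian is therefore $y(1+y)(f'g-fg')=D$. It vanishes when

$$
\text{left: }\ h+p=-j,\qquad\text{or}\qquad\text{right: }\ h-q=-j,\qquad j=0,1,2,\dots\tag{4.6}
$$

On a generic black hole, eliminating $\eta$ turns each condition into a quadratic equation for $\omega$. The left condition, for example, gives $\omega=-i[(2j+1)\nu\pm LM_j]$, in agreement with [17]. That reference calls the two roots bound state and quasinormal frequencies. They are exchanged by continuation in $m^2$, and we call both quasinormal.

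## 5 From the zeroes to a trace formula

We now locate the zeroes of the zeta functions of Section 3. We then compare the Euler and Hadamard products, following the strategy of [1].

### 5.1 Warped AdS₃ black holes

Apply the identity $1-e^{-X}=e^{-X/2}X\prod_{k\ge1}\left(1+X^2/4\pi^2k^2\right)$ to both factors of $E_{k_1k_2}$. Up to nonzero factors independent of $m^2$, this writes $E_{k_1k_2}$ as a product over $k\in\mathbb Z$ of

$$
(X^+-2\pi ik)(X^--2\pi ik)=\frac{4\ell^2}{1-\lambda}\left[\left(P-k_1-\tfrac12\right)^2-\lambda P^2-\mu^2\right],\qquad P=p_{k_1-k_2,\,k}.\tag{5.1}
$$

Here we used (3.4), (4.3) and the fact that $p^\pm_{k_1}$ are the roots of (3.1). The right side is linear in $m^2$. Each triple $(k_1,k_2,k)$ thus contributes exactly one simple zero, located at

$$
m_*^2=\frac{\left[\hat\ell_L(k_1+\frac12)+\ell_R(k_2+\frac12)-2\pi ik\right]^2}{\mathcal A^2}-\frac{\nu^2+3(\nu^2-1)k_1(k_1+1)}{L^2}.\tag{5.2}
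$$

We relabel the integers as in [1, 3].

- For $k_1\ge k_2$, put $(k_1,k_2)=(j+n,j)$, so that $P=p_{n,k}$. Then (5.1) vanishes exactly when $\eta=p-n-j-\frac12$ solves $\eta^2=\mu^2+\lambda p^2$ at $p=p_{n,k}$. This is the right condition in (4.6).
- For $k_1<k_2$, put $(k_1,k_2)=(j,j+n)$ and reverse the sign of $k$, so that $P=-p_{n,k}$. The root is now $\eta=-p-j-\frac12$, which is the left condition.

At $n=0$ the left mode with label $k$ is the mirror image of the right mode with label $-k$, and we count the pair once. With this convention the relabelling is a bijection. We conclude that, multiplicities included,

$$
\mathcal Z(m^2)=0\quad\Longleftrightarrow\quad\omega_{QN}(m^2)=\omega_n\ \text{ for some mode and some }n\geq0.\tag{5.3}
$$

No implicit dependence on $\Delta$ remains on either side.

To count the zeroes, factor (5.1) as

$$
\mu_*^2=\left(j+\tfrac12+v-\sqrt\lambda\,p\right)\left(j+\tfrac12+v+\sqrt\lambda\,p\right),\qquad p=p_{n,k},\tag{5.4}
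$$

where $v=p$ for left modes and $v=n-p$ for right modes. Both factors have imaginary part at least $(1-\sqrt\lambda)\pi|k|/\ell$ in modulus. Both have real part $j+\frac12+cn$, where $c$ is one of

$$
\frac{(1\pm\sqrt\lambda)\ell_R}{2\ell},\qquad\frac{\ell_L\pm\sqrt\lambda\,\ell_R}{2\ell}.
$$

For a generic black hole all four constants are positive, so $|\mu_*^2|$ is comparable to $(1+j+n+|k|)^2$. The number of zeroes with $|\mu_*^2|\le R$ then grows like $R^{3/2}$. Together with (3.7), this shows that the order of $\mathcal Z$ is exactly $3/2$. Hadamard's theorem gives

$$
\mathcal Z=e^{c_0+c_1\mu^2}\prod_*\left(1-\frac{\mu^2}{\mu_*^2}\right)e^{\mu^2/\mu_*^2}.\tag{5.5}
$$

The same theorem shows that any entire function of order less than 2 with these zeroes equals $\mathcal Z$, up to a change of $c_0$ and $c_1$.

We now turn to the Euler product. Since $\delta+\ell_R=2\ell/(1+\sqrt\lambda)$, the right side of (3.6) is positive for all $k_1,k_2$ in the strip

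$$
|\mathrm{Re}\,\mu|<\frac12\sqrt{\frac{1-\sqrt\lambda}{1+\sqrt\lambda}}.
$$

There we may expand $\log(1-e^{-X})=-\sum_{w\ge1}e^{-wX}/w$ and sum over $k_2$, with absolute and locally uniform convergence. Equating the second logarithmic derivatives of (1.1) and (5.5) gives the **trace formula**

$$
\boxed{\ \sum_*\frac1{(m^2-m_*^2)^2}=\left(\frac{\partial}{\partial m^2}\right)^2\sum_{w=1}^\infty\sum_{k_1=0}^\infty\frac{e^{-w\hat\ell_L(k_1+\frac12)}\cosh(w\mathcal AM_{k_1})}{w\,\sinh(w\ell_R/2)}\ }\tag{5.6}
$$

The left side is an absolutely convergent sum over the coincidences (5.3). The right side is a sum over the number of times $w$ that the horizon geodesic is traversed.

For a marginal black hole, only one of the four constants $c$ vanishes. Then $|\mu_*^2|\ge C(1+j+|k|)(1+j+|k|+n)$, and so

$$
\sum_*|\mu_*^2|^{-2}\le C'\sum_{j,k}(1+j+|k|)^{-3}<\infty.
$$

The product in (5.5) therefore still converges, and we take it as the definition of $\mathcal Z$, with $c_0=c_1=0$. It equals the Euler product with each pair $E(\mu^2)$ divided by $E(0)\,e^{\mu^2E'(0)/E(0)}$. Two logarithmic derivatives remove these factors. Hence (5.3) is unchanged, and (5.6) holds with the derivatives taken term by term.

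### 5.2 Warped self-dual solutions

Here $p=2\pi ik/\ell_L$ does not depend on $\omega$, so only the right condition in (4.6) determines a frequency [7, 18]:

$$
\omega=-\tfrac i2(\rho_+-\rho_-)(h+j).
$$

The identity (5.1) remains valid at $\ell_R=0$. The first case of the relabelling matches these modes, on both branches of $h$, one to one with the zeroes of the factors with $k_2\le k_1$. These are exactly the factors of (3.8).

In (5.4) the right modes have $c=1$, so the order is again $3/2$. In the same strip as before we obtain

$$
\sum_*\frac1{(m^2-m_*^2)^2}=\left(\frac{\partial}{\partial m^2}\right)^2\sum_{w=1}^\infty\frac2w\sum_{k_1=0}^\infty(k_1+1)\,e^{-w\hat\ell_L(k_1+\frac12)}\cosh(w\mathcal AM_{k_1}),\tag{5.7}
$$

where now $\hat\ell_L=2\pi\tilde\alpha/(1-\lambda)$ and $\mathcal A=4\pi\nu L\tilde\alpha/(\nu^2+3)$.

## 6 The 1-loop determinant

In this section we take $\mu>0$ and consider any non-extremal black hole. The product $Z_+$ converges in all cases, because $h^+_{k_1}>\frac12$.

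### 6.1 The sum over modes

We build the determinant from the radial scattering problem, in the spirit of [6, 19, 20]. Fix a thermal mode, $p-q=n\ge0$, with $\mathrm{Re}\,\eta>0$. The diagonal of the kernel of $\mathcal L^{-1}$ is $fg/D$.

Let a dot denote $\partial/\partial\mu^2$. From $\mathcal L\dot f=-f$ and $\mathcal Lg=0$ we get

$$
fg=\partial_y\left[y(1+y)(\dot f'g-\dot fg')\right].
$$

The bracket vanishes at $y=0$. Evaluating it at a large cutoff $Y$ with (4.5), we find

$$
\int_0^Y\frac{fg}D\,dy=\frac{\partial}{\partial\mu^2}\log(DN)+o(1),\qquad N=\sqrt\eta\;\Gamma(2\eta)\,Y^\eta.\tag{6.1}
$$

The factor $N$ depends only on the cutoff and on the exponent at infinity. We remove it and take the radial determinant to be

$$
D_n(p)=\frac1{\Gamma(\frac12+\eta+p)\,\Gamma(\frac12+\eta+n-p)},\qquad\eta=\sqrt{\mu^2+\lambda p^2}.\tag{6.2}
$$

For $n>0$ we have $\mathrm{Re}\,p_{n,k}>0$, and normalizability selects $\mathrm{Re}\,\eta>0$. For $n=0$ we take the limit from $\mathrm{Re}\,p>0$, which is the outgoing condition for travelling waves. Both Gamma functions then have arguments with real part at least $\frac12$, and we use the principal branch of $\log\Gamma$.

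We define the regularized determinant by

$$
\log\det(-\nabla^2+m^2)=\sum_{n\in\mathbb Z}S_{|n|},\qquad S_n=\lim_{\epsilon\to0}\left(\sum_{k\in\mathbb Z}-\int_{\mathbb R}dk\right)\chi(\epsilon k)\log D_n(p_{n,k}).\tag{6.3}
$$

Here $\chi$ is any smooth function of compact support that equals 1 near the origin. The subtracted integral is the same mode sum on the unquotiented spacetime. For BTZ it is the usual volume term.

We evaluate (6.3) by Poisson summation, leaving the estimates to Appendix B. The subtraction cancels the zero-winding term. Using $2\pi ik=2\ell p-n\ell_R$ and integrating by parts once, we have

$$
S_n=\sum_{w\ne0}\frac1{2\pi iw}\int_{C_w}\frac{D_n'(p)}{D_n(p)}\,e^{-w(2\ell p-n\ell_R)}\,dp.\tag{6.4}
$$

The contour $C_w$ runs upward along $\mathrm{Re}\,p=n\ell_R/2\ell$, or just to the right of this line if $n=0$. Its ends are tilted into the half-plane where the exponential decays.

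The integrand has branch points at $\pm ip_0$, where $p_0=\mu/\sqrt\lambda$. These are the thresholds above which waves reach infinity. We run the cuts horizontally to the left and call the cut plane $\Omega$.

At a zero of $D_n$ on either sheet, $p$ or $-p$ solves (3.1) for some $k_1$. By (3.2), $p$ is therefore real. On the real axis of $\Omega$ we have $\eta>0$ and $|\eta'|<1$, so $p\pm\eta$ are strictly increasing bijections of $\mathbb R$. The zeroes in $\Omega$ are thus simple. They lie at $p^+_{n+j}$, to the right of the contour, and at $-p^+_j$, to its left.

For $w>0$ we close the contour to the right. For $w<0$ we close it to the left, where it also wraps the two cuts. By (3.4), the residues contribute

$$
-\sum_{w=1}^\infty\sum_{j=0}^\infty\frac{e^{-wX^+_{n+j,j}}+e^{-wX^+_{j,n+j}}}w=\sum_{j=0}^\infty\log\left[\left(1-e^{-X^+_{n+j,j}}\right)\left(1-e^{-X^+_{j,n+j}}\right)\right].\tag{6.5}
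$$

In the sum over $n\in\mathbb Z$, each pair $(k_1,k_2)$ appears exactly twice. The residues therefore add up to $2\log Z_+$.

On the upper cut, write $p=ip_0-\sigma$ with $\sigma>0$. Just below the cut, $\eta$ equals $\eta_\sigma=\sqrt{\lambda\sigma(\sigma-2ip_0)}$ with $\mathrm{Re}\,\eta_\sigma>0$. Just above, it equals $-\eta_\sigma$. With $\psi=\Gamma'/\Gamma$, the value of $\log D_n$ below the cut minus its value above is

$$
\log R_n(\sigma)=-\int_{-\eta_\sigma}^{\eta_\sigma}\left[\psi\left(\tfrac12+z+p\right)+\psi\left(\tfrac12+z+n-p\right)\right]dz,\tag{6.6}
$$

where the path is straight. Up to a function of $\eta$ alone, $R_n$ is the ratio of the two asymptotic coefficients of $f$, so it is a continued reflection amplitude.

We undo the integration by parts on the cuts and sum the geometric series over $w<0$. The upper cut gives

$$
\frac{\ell}{\pi i}\int_0^\infty\frac{\log R_n(\sigma)}{e^{n\ell_R-2\ell p}-1}\,d\sigma,
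$$

and the lower cut gives its complex conjugate. The total cut contribution is the absolutely convergent expression

$$
I=\frac{2\ell}\pi\,\mathrm{Im}\sum_{n\in\mathbb Z}\int_0^\infty\frac{\log R_{|n|}(\sigma)\,d\sigma}{e^{|n|\ell_R+2\ell(\sigma-ip_0)}-1}.\tag{6.7}
$$

Thus (6.3) exists, is independent of $\chi$, and gives

$$
\boxed{\ \det(-\nabla^2+m^2)=Z_+^2\,e^{I}\ }\tag{6.8}
$$

The 1-loop partition function of a real scalar is $e^{-I/2}/Z_+$.

The term $I$ depends on how the continuum is normalized at infinity. For example, rescaling $D_n$ by $e^{c\eta}$ adds $2c\eta_\sigma$ to (6.6). The residues (6.5) are unaffected by this. Restoring $N$ would add no residue either, because $\eta$ is never real and non-positive in $\Omega$, so that $N$ has no zeroes or poles there.

Appendix B also shows that $I=O(\lambda^{1/4}\log\frac1\lambda)$ as $\lambda\to0$ at fixed $\mu,\ell_L,\ell_R$. So (6.8) reduces to the BTZ result. Moreover, $I$ oscillates rapidly in $\mu$, and its average over any smooth window of masses is smaller than every power of $\lambda$. One therefore expects perturbation theory around BTZ to see only $Z_+$. We now verify this directly.

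### 6.2 The method of images

Consider (2.4) on Euclidean BTZ, and treat $\lambda\partial_+^2$ as a perturbation at fixed $\mu,\ell_L,\ell_R$. The unperturbed Green function on $\mathbb H^3$ is $G_0=e^{-2\mu d}/(\pi\sinh d)$, where $d$ is the geodesic distance. Since $\partial_+$ commutes with $\nabla_0^2$, the perturbation series is

$$
G=\sum_{r=0}^\infty\frac{\lambda^r}{r!}\,\partial_+^{2r}\,\partial_{\mu^2}^rG_0.\tag{6.9}
$$

Shift a point by $a_\pm=U\pm i\Theta$ in $x^\pm$, with $U>0$. It moves a distance given by $\cosh d=(1+y)\cosh U-y\cos\Theta$. The volume element is $\frac12dy\,du\,d\theta$. Changing variables from $y$ to $d$, the integral over a fundamental domain is

$$
\int G_0=\frac{\ell\,e^{-2\mu U}}{2\mu(\cosh U-\cos\Theta)}=\frac\ell\mu\sum_{k_1,k_2}e^{-a_+(\mu+k_1+\frac12)-a_-(\mu+k_2+\frac12)}.\tag{6.10}
$$

In (6.9), $\partial_+$ acts as $\partial/\partial a_+$. All derivatives pass through the integral, because $d\ge U$ and the $U$ and $\Theta$ derivatives of $\cosh d$ are $O(\cosh d)$.

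The image with winding $w>0$ has $(a_+,a_-)=(w\ell_L,w\ell_R)$, and winding $-w$ contributes equally. Set $z=\mu^2$ and

$$
\varphi(z)=\left(\sqrt z+k_1+\tfrac12\right)^2,\qquad H(z)=-\frac1w\,e^{-w\ell_L(\sqrt z+k_1+\frac12)-w\ell_R(\sqrt z+k_2+\frac12)}.
$$

The summand of (6.10) is then $H'(z)$, and the nontrivial images give

$$
\partial_z\log\det=2\sum_{r=0}^\infty\frac{\lambda^r}{r!}\sum_{w=1}^\infty\sum_{k_1,k_2}\partial_z^r\left[\varphi^rH'\right].\tag{6.11}
$$

At each order the inner sums converge exponentially.

Let $\hat z$ solve $\hat z=z+\lambda\varphi(\hat z)$, with $\hat z=z$ at $\lambda=0$. Lagrange's inversion theorem [21], differentiated once in $z$, states that

$$
\sum_{r=0}^\infty\frac{\lambda^r}{r!}\,\partial_z^r\left[\varphi^rH'\right]=\partial_zH(\hat z).
$$

The equation for $\hat z$ is (3.1) with $p=\sqrt{\hat z}+k_1+\frac12$. Hence $\sqrt{\hat z}=h^+_{k_1}-\frac12$ and $H(\hat z)=-e^{-wX^+_{k_1k_2}}/w$. We sum over $w$ and integrate in $z$ from infinity, where every coefficient vanishes. This gives

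$$
\log\det(-\nabla^2+m^2)=2\log Z_+\qquad\text{to all orders in }\lambda.\tag{6.12}
$$

The coefficients are analytic for $\mathrm{Re}\,\ell_{L,R}>0$, so they continue to the real values (2.7). This derivation uses neither the quasinormal modes nor the normalization (6.2).

Finally, we compare with the product of [7]. Suppose that $Z_+=Z_\Gamma(s)$ for some $s>0$ that depends on $m$ and $\nu$ but not on the temperatures. Scale $\ell_L,\ell_R\to\infty$ at fixed ratio. Then $\log Z_+\simeq-e^{-2\ell h_0^+}$ and $\log Z_\Gamma\simeq-e^{-\ell s}$, which forces $s=2h_0^+$. But by (3.2), $h^+_{k_1}$ increases strictly with $k_1$ when $\lambda>0$. Comparing factor by factor gives

$$
Z_+>Z_\Gamma(2h_0^+)\qquad\text{for all }\nu>1,\tag{6.13}
$$

so no such $s$ exists.

## 7 Discussion

We have constructed an entire zeta function for warped AdS₃ black holes that takes the mass as its argument. Its Euler product is built from the horizon geodesic, and its Hadamard product from the quasinormal modes. Their equality is the trace formula (5.6), and (5.7) is the self-dual counterpart. The branch $Z_+$ is the discrete part of the scalar determinant, and two independent calculations lead to it. This answers, for scalar fields, the two questions from [7] described in the Introduction.

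The result also bears on the prescription of [9], in which the zeta function is a product of $1-\gamma$ over the descendants of one primary, with $\gamma$ the quotient generator. The product $Z_+$ has this form only if one allows a separate SL(2,ℝ) tower, of weight $h^+_{k_1}$, for each $k_1$. A warped version of the Wilson spool [10] would have to reproduce this structure.

The determinant (6.8) is a statement about the mode sum (6.3). These black holes have a speed-of-light surface [17] and their Euclidean metric is complex, and we have not constructed a thermal state on the whole exterior. The dependence of $I$ on the normalization at infinity is a real ambiguity, which a physical choice of boundary would have to fix. The results of Sections 3, 5 and 6.2 do not depend on this choice.

We have not treated fields with spin or extremal quotients. Spinor and vector weights also depend on the frequency through a square root [16], so the same method may apply to them. The extremal limit of (3.8) would be a natural starting point for near-horizon extremal Kerr.

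## Appendix A. The horizon geodesic

Up to a constant factor, the geodesic Hamiltonian of (2.3) is $\frac12g_0^{ab}P_aP_b-\frac\lambda2(\xi\cdot P)^2$. The two terms Poisson commute, because $\xi=\partial_u+\partial_T$ is a Killing vector of $g_0$. The flow for parameter time $\tau$ is therefore the AdS₃ geodesic flow, composed with a shift of both $u$ and $T$ by $-\lambda\tau\,\xi\cdot P$.

The bifurcation line $y=0$ is an AdS₃ geodesic with $\xi\cdot P=1$, and the shift preserves it. Along it, $u$ advances by $(1-\lambda)\tau$. It is thus a warped geodesic, and it closes at $\tau=\ell/(1-\lambda)$.

Use $\sqrt y\,e^{\pm T}$ as transverse coordinates. Transverse perturbations change $\xi\cdot P$ only at second order. The AdS₃ Jacobi equation $J''=J$ gives multipliers $e^{\pm\tau}$ in each direction. The shift and the identification together give a boost of rapidity $\beta=\lambda\tau+\frac12(\ell_L-\ell_R)$. The eigenvalues of the return map are therefore $e^{\pm\tau\pm\beta}$, and

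$$
\tau+\beta=\frac{2\ell}{1-\lambda}-\ell_R=\hat\ell_L,\qquad\tau-\beta=\ell_R.
$$

## Appendix B. Estimates for the mode sum

**Removing the cutoff.** Let $F(k)=\log D_n(p_{n,k})$. It is smooth, except for two square-root points when $n=0$, at which it is continuous. For large $|k|$ we have $\eta=\sqrt\lambda\,p+O(1/p)$, and Stirling's formula gives

$$
F=O(|k|\log|k|),\qquad F'=O(\log|k|),\qquad F''=O(|k|^{-1}),\qquad F'''=O(|k|^{-2}).
$$

Split $F=F_0+F_1$ with a fixed smooth partition of unity, so that $F_0$ has compact support and $F_1$ is smooth. For small $\epsilon$ the cutoff does not affect $F_0$, whose Fourier transform is $O(|w|^{-3/2})$. The third derivative of $\chi(\epsilon k)F_1$ tends to $F_1'''$ in $L^1$. So the Fourier transform of $\chi(\epsilon k)F_1$ converges at each $w\neq0$, and is $O(|w|^{-3})$ uniformly in $\epsilon$.

Poisson summation therefore applies. The limit $\epsilon\to0$ may be taken term by term, and it does not depend on $\chi$. The Stirling bounds also hold in sectors around the imaginary $p$ axis. By Jordan's lemma we may tilt the ends of the contour in the integral of $F_1'''$, and then integrate by parts back. This gives (6.4).

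**Closing the contours.** For large $|p|$ in $\Omega$ we have $\eta=\pm\sqrt\lambda\,p+O(1/p)$, with the minus sign between the cuts. Up to $O(1/p)$, the arguments of both Gamma functions are thus affine in $p$, with nonzero real slope. Now $\psi(z)=O(\log(2+|z|))$ at any fixed distance from its poles. Hence $D_n'/D_n=O(\log|p|)$ on large arcs that cross the real axis midway between zeroes. The exponential in (6.4) suppresses these arcs.

**Convergence of $I$.** Write $\eta_\sigma=\sqrt\lambda\,(A-iB)$, so that $A^2-B^2=\sigma^2$ and $AB=\sigma p_0$. Then $A\ge\sigma$ and $0\le B\le p_0$. Every argument of $\psi$ in (6.6) therefore lies at least $(1-\sqrt\lambda)p_0$ from the real axis. It follows that

$$
|\log R_n(\sigma)|\le C\,|\eta_\sigma|\log(2+n+\sigma+p_0),\qquad|\eta_\sigma|^2\le\lambda\sigma^2+2\sqrt\lambda\,\mu\sigma.\tag{B.1}
$$

The series over $w$ is dominated by $(e^{n\ell_R+2\ell\sigma}-1)^{-1}$. Its product with (B.1) is integrable in $\sigma$ and summable in $n$. This justifies the exchange of sums and integrals leading to (6.7).

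**Small warping.** Let $\mu$ range over a compact subset of $(0,\infty)$ and let $\lambda\to0$. The constant in (B.1) is then uniform, which gives $I=O(\lambda^{1/4}\log\frac1\lambda)$. Next write

$$
I=\mathrm{Im}\sum_{w=1}^\infty e^{2iw\ell\mu/\sqrt\lambda}B_w(\mu),\qquad B_w=\frac{2\ell}\pi\sum_{n\in\mathbb Z}e^{-w|n|\ell_R}\int_0^\infty e^{-2w\ell\sigma}\log R_{|n|}\,d\sigma.
$$

We claim that every $\mu$ derivative of $\log R_n$ also obeys (B.1). Rescale $z$ by $\eta_\sigma$ in (6.6) and use three facts:

- $|\partial_\mu^r\eta_\sigma|\le C_r\min(1,|\eta_\sigma|)$ for $r\ge1$, since $\eta_\sigma^2=\lambda\sigma^2-2i\sqrt\lambda\,\mu\sigma$.
- $\partial_\mu p=i/\sqrt\lambda$.
- $\psi^{(r)}(z)=O(|\mathrm{Im}\,z|^{-r})=O(\lambda^{r/2})$ for $r\ge1$, at the arguments that occur.

The third fact cancels the powers of $\lambda^{-1/2}$ produced by the second, which proves the claim. So $\sum_w\sup_\mu|\partial_\mu^rB_w|$ stays bounded as $\lambda\to0$, for every $r$.

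Now integrate $I$ against a smooth function of $\mu$ with compact support in $(0,\infty)$. Each integration by parts gains a factor $\sqrt\lambda/(2w\ell)$. The average is therefore $O(\lambda^{r/2})$ for every $r$.
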